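# A short proof of the instability of resonances under a small constant electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbst and Rama proved that, in a constant electric field of strength $f$, the resonances of the Friedrichs model in a fixed region lie within $O(f)$ of the real axis. We give a short proof of the full theorem. Separating positive from negative momenta writes the Stark spectral transform in terms of two Hardy functions. Cauchy's formula then evaluates the oscillating part of the resolvent exactly, and only one oscillatory integral, in one variable, remains to be estimated.

## 1. Introduction

### The theorem

Let $p=-i\,d/dx$, $\varphi\in L^2(\mathbb R)$ and $f>0$. For $\operatorname{Im}z>0$ put
$$R_f(z)=(p^2+fx-z)^{-1},\qquad r_f(z)=(\varphi,R_f(z)\varphi).$$
The Friedrichs Hamiltonian on $L^2(\mathbb R)\oplus\mathbb C$ is
$$H_\varphi(f)=\begin{pmatrix}p^2+fx&\varphi\\ (\varphi,\cdot)&1\end{pmatrix}.$$
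We use the unitary Fourier transform and principal square roots.

Let $\mathcal T_{k_0}$ consist of those $\psi\in L^2$ for which $\hat\psi$ has a bounded holomorphic extension to $|\operatorname{Im}k|<k_0$. Let $\mathcal D_{\theta_0}$ consist of those $\psi\in L^2$ for which $s\mapsto e^{s/2}\psi(e^s\cdot)$ has an $L^2$-valued holomorphic extension to $|\operatorname{Im}s|<\theta_0$. A *resonance* is a pole in the open lower half-plane of the continuation from above of $(\Psi,(H_\varphi(f)-z)^{-1}\Psi)$, for some $\Psi=(\psi,\eta)$ with $\psi$ in a class of one of these two types.

**Theorem 1** (Herbst–Rama [HR, Theorem 1.8]). *Assume one of the following.*

* **(T)** *$\varphi\in\mathcal T_{k_0}$. In this case put $\theta=\pi/3$ and $\kappa=k_0$.*
* **(D)** *$\varphi\in\mathcal D_{\theta_0}$, and $\hat\varphi,\hat\varphi',\hat\varphi''$ are bounded on the sectors $|\arg(\pm k)|<\theta:=\min(\theta_0,\pi/3)$. In this case put $\kappa=\infty$.*

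*For small $\varepsilon_1,\varepsilon_2,\varepsilon_3>0$ and any $\Lambda>\varepsilon_2$, let*
$$M=\{w^2:\ -\theta+\varepsilon_1\le\arg w<0,\ \ \varepsilon_2\le\operatorname{Re}w\le\Lambda,\ \ \operatorname{Im}w\ge-\kappa+\varepsilon_3\}.$$
*Suppose that $|\hat\varphi(w)\overline{\hat\varphi(-\bar w)}|\ge\delta>0$ whenever $w=\sqrt z$ and $z\in M$. Then there are $c_0,f_0>0$ such that, for $0<f\le f_0$, every resonance $z\in M$ of $H_\varphi(f)$ satisfies*
$$|\operatorname{Im}z|\le c_0f.$$
*In particular, these resonances do not converge to any resonance of $H_\varphi(0)$ as $f\downarrow0$.*

### Previous proofs

The proof in [HR], which its authors call "long and technical" in [HR2], has two main parts. The first finds the asymptotics of an Airy-type integral at two saddle points, using six contour pieces and explicit curves of steepest descent [HR, Proposition 2.8]. The second controls the resolvent near the real axis by expanding a double oscillatory integral, using cutoffs and repeated integrations by parts [HR, Proposition 2.10]. Some such control is needed, since the trivial resolvent bound gives only $|\operatorname{Im}z|=O(f\log(1/f))$.

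Later papers use Airy asymptotics to treat compactly supported perturbations.

* Herbst and Mavi [HM] treat two delta potentials.
* Jensen and Yajima [JY] prove instability for certain finite rank perturbations. They work on compact subsets of $-\pi/3<\arg z<0$ and do not obtain the $O(f)$ bound.
* Froese and Herbst [FH] obtain an $O(f)$ bound, and much more, for bounded compactly supported potentials.

The functions in Theorem 1 need not even decay exponentially, so these results do not contain it. I know of no earlier proof of the full theorem besides the original one.

### What is new

The new ingredient is the exact formula (6) below. It removes the double oscillatory integral and the second saddle point. The one remaining integral is taken along straight lines and needs one integration by parts. No Airy asymptotics, stationary phase theorem or limiting absorption principle is used.

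The argument also needs weaker hypotheses. For $0<\theta\le\pi/3$ and $0<\kappa\le\infty$, consider the convex domain
$$\Omega=\{k\neq0:\ |\arg k|<\theta,\ |\operatorname{Im}k|<\kappa\}.$$
We assume only the following.

> **(A)** $\varphi\in L^2(\mathbb R)$, and the functions $g_+(k)=\hat\varphi(k)$ and $g_-(k)=\overline{\hat\varphi(-k)}$, $k>0$, extend holomorphically to $\Omega$, with $|g_\pm(k)|\le C(1+|k|)^n$ for some $n\ge0$.

Throughout, $K$ is a compact subset of $\Omega\cap\{\operatorname{Im}w\le0\}$ and $0<f\le1/2$. Constants may depend on $\varphi$, $\Omega$ and $K$, but not on $f$ or on $w\in K$. For $w\in K$ write
$$z=w^2,\qquad E=\exp\Big(\frac{2iw^3}{3f}\Big),\qquad \epsilon_f=\sqrt f\,\log(1/f).$$
Since $|\arg w|<\pi/3$ on $K$, there is $c>0$ such that
$$f\log|E|=\frac{3(\operatorname{Re}w)^2-(\operatorname{Im}w)^2}{3\operatorname{Re}w}\,|\operatorname{Im}z|\ \ge\ c\,|\operatorname{Im}z|.\tag{1}$$
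In particular $|E|\ge1$.

**Theorem 2.** *Under (A), $r_f$ extends to an entire function. For $w\in K$ with $\operatorname{Im}z\le-f$, this extension satisfies*
$$E^{-2}\,r_f(z)=\frac{\pi}{w}\,g_+(w)g_-(w)+O\big(\epsilon_f+|E|^{-1}\big).\tag{2}$$

Sections 2–4 prove Theorem 2, and Section 5 deduces Theorem 1. We use three textbook facts about the Hardy space $H^2$ of the upper half-plane [D, Chapter 11].

* **(H1)** If $v\in L^2(0,\infty)$, then $(2\pi)^{-1/2}\int_0^\infty e^{ikz}v(k)\,dk$ belongs to $H^2$, and its boundary function is the inverse Fourier transform of $v$.
* **(H2)** A function in $H^2$ is the Poisson integral of its boundary function.
* **(H3)** If $a,b\in H^2$, then $\int_{\mathbb R}a(\lambda)b(\lambda)(\lambda-z)^{-1}d\lambda$ equals $2\pi i\,a(z)b(z)$ for $\operatorname{Im}z>0$, and equals $0$ for $\operatorname{Im}z<0$.

## 2. An exact formula

In this section $z$ is a free complex variable. Put
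$$e_z(k)=\exp\Big(-\frac if\Big(\frac{k^3}3-zk\Big)\Big).$$
For real $s$ and $t$,
$$f\log|e_z(t-is)|=-st^2+\tfrac13s^3+s\operatorname{Re}z-t\operatorname{Im}z.\tag{3}$$
For $g\in L^2(0,\infty)$ and $\operatorname{Im}z>0$ define
$$Tg(z)=(2\pi f)^{-1/2}\int_0^\infty e_z(k)g(k)\,dk.$$
By (H1) and scaling, $Tg\in H^2$ and $\|Tg\|_{L^2(\mathbb R)}=\|g\|_2$.

**Lemma 3.** *Suppose that $g$ is also holomorphic and polynomially bounded on a neighbourhood of a half-strip $\{\operatorname{Re}k\ge L,\ -\sigma\le\operatorname{Im}k\le0\}$, where $L,\sigma>0$. Put $P=L-i\sigma$. Then $Tg$ extends to an entire function, given by the same integral along the path $0\to L\to P\to P+\infty$.*

*Proof.* If $\operatorname{Im}z>0$, then by (3) the integrand decays exponentially, uniformly across the half-strip. So Cauchy's theorem allows the change of path. On the new path, (3) gives Gaussian decay, locally uniformly in $z\in\mathbb C$. ∎

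The Stark operator has the standard diagonalization [AH]
$$W\varphi(\lambda)=(2\pi f)^{-1/2}\int_{\mathbb R}e_\lambda(k)\hat\varphi(k)\,dk,\qquad\lambda\in\mathbb R.$$
Indeed, $W$ is unitary by Plancherel's theorem. In momentum space $p^2+fx$ is $k^2+if\partial_k$, and $ife_\lambda'=(k^2-\lambda)e_\lambda$. Hence $W$ turns $p^2+fx$ into multiplication by $\lambda$.

Now assume (A) and set
$$a=Tg_+,\qquad b=Tg_-.$$
These functions are entire and belong to $H^2$, and $\|a\|_2^2+\|b\|_2^2=\|\varphi\|_2^2$. Since $e_\lambda(-k)=\overline{e_\lambda(k)}$ for real $k$ and $\lambda$, on the real line we have
$$W\varphi=a+\bar b,\qquad |W\varphi|^2=ab+\overline{ab}+|a|^2+|b|^2.\tag{4}$$
Insert this into $r_f(z)=\int|W\varphi(\lambda)|^2(\lambda-z)^{-1}d\lambda$. By (H3), the term $ab$ contributes $2\pi i\,a(z)b(z)$ and the term $\overline{ab}$ contributes $0$. Thus, for $\operatorname{Im}z>0$,
$$r_f(z)=2\pi i\,a(z)b(z)+J(z),\qquad J(z):=\int_{\mathbb R}\frac{|a(\lambda)|^2+|b(\lambda)|^2}{\lambda-z}\,d\lambda.\tag{5}$$
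We define $J$ by this integral in both half-planes.

Suppose that $\rho$ is entire and integrable on $\mathbb R$. Pushing a bounded part of the contour downwards shows that $\int\rho(\lambda)(\lambda-z)^{-1}d\lambda$ continues from above to an entire function. For $\operatorname{Im}z<0$, the continuation is the same integral plus $2\pi i\rho(z)$. Applying this to (5), we find that $r_f$ is entire and that, for $\operatorname{Im}z<0$,
$$\boxed{\,r_f(z)=2\pi i\Big(a(z)b(z)+a(z)\overline{a(\bar z)}+b(z)\overline{b(\bar z)}\Big)+J(z).\,}\tag{6}$$

The advantage of (6) is that, for $\lambda>0$, the density $|a|^2+|b|^2$ does not oscillate to leading order as $f\downarrow0$, whereas $|W\varphi|^2$ does.

## 3. One oscillatory integral

**Lemma 4.** *For $g=g_\pm$ and all $w\in K$, including real $w$,*
$$Tg(w^2)=E\Big(\frac{g(w)}{\sqrt{2iw}}+O(\epsilon_f)\Big).$$

We write the phase as a square and subtract a comparison amplitude at the saddle point. This device is classical (see, for example, [B]), and [HR] use it on the segments $[0,\pm w]$.

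*Proof.* **The path.** Fix $\sigma$ with $\max_K|\operatorname{Im}w|<\sigma<\kappa$. Choose $L$ so large that $P=L-i\sigma$ lies in $\Omega$ and, for all $w\in K$,
$$-\pi/3\le\arg(P-w)\le0,\qquad |e_z(t-i\sigma)|\le e^{-t/f}\quad(t\ge L).$$
By (3), $L$ can be chosen independently of $f$. The ray $P\to P+\infty$ then contributes $O(f)$ to $\int e_zg\,dk$. Since $\Omega$ is convex and $g$ is bounded near $0$, we may replace the rest of the path in Lemma 3 by $0\to w\to P$.

**The phase.** The function
$$U(k)=(k-w)\sqrt{(k+2w)/3}$$
is holomorphic in $\Omega$ and satisfies $U^2=k^3/3-zk+2w^3/3$. Hence
$$e_z=E\,e^{-iU^2/f},\qquad (U^2)'=k^2-z,\qquad U'(w)=\sqrt w.$$
The argument of $w-k$ on $[0,w)$, and that of $k-w$ on $(w,P]$, lie in $[-\pi/3,0]$. On both segments the square root has argument in $[-\pi/6,0]$. Let $Q$ be the closed fourth quadrant. Then $-U\in Q$ on $[0,w]$ and $U\in Q$ on $[w,P]$, so
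$$|e^{-iU^2/f}|\le1\quad\text{on both segments.}\tag{7}$$
In particular, the initial piece $[0,fw]$ contributes $O(f|E|)$. Writing $\Gamma$ for the path $fw\to w\to P$, we have shown that
$$\sqrt{2\pi f}\;E^{-1}\,Tg(z)=\int_\Gamma g\,e^{-iU^2/f}\,dk+O(f).\tag{8}$$

**The amplitude.** Put $\gamma=g(w)/\sqrt w$. Since $g-\gamma U'$ vanishes at $w$, we can write
$$g=\gamma U'+(k^2-z)h$$
with $h$ holomorphic in $\Omega$.

Fix $N,d>0$ so that $\Omega'=\Omega\cap\{|k|<N\}$ contains the closed discs of radius $d$ about all points of $K\cup\{P\}$. On $\Omega'$, both $|k+w|$ and $|k+2w|$ are at least $\operatorname{Re}w$, and $g-\gamma U'=O(1)$. So $h=O(1)$ on $\Omega'$ outside the disc $|k-w|<d$, and also inside it by the maximum principle.

By convexity, each $k\in\Gamma$ is the centre of a disc in $\Omega'$ of radius $d|k|/N$. Cauchy's estimate therefore gives $|h'(k)|\le C/|k|$ on $\Gamma$. Integrating by parts and using (7), we obtain
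$$\int_\Gamma(k^2-z)h\,e^{-iU^2/f}dk=if\Big[h\,e^{-iU^2/f}\Big]_{fw}^{P}-if\int_\Gamma h'e^{-iU^2/f}dk=O\big(f\log(1/f)\big).\tag{9}$$

**The Gaussian.** Let $\zeta\in Q\setminus\{0\}$. On the ray $u=\zeta+e^{-i\pi/4}t$, $t\ge0$, we have $\operatorname{Im}u^2\le-|\zeta|t$. So the integral of $e^{-iu^2/f}$ over this ray has modulus at most $f/|\zeta|$. The integral over the parallel ray from $0$ is $\frac12e^{-i\pi/4}\sqrt{\pi f}$. By Cauchy's theorem,
$$\int_0^\zeta e^{-iu^2/f}du=\tfrac12e^{-i\pi/4}\sqrt{\pi f}+O(f/|\zeta|).$$
The points $-U(fw)$ and $U(P)$ lie in $Q$ and are bounded away from $0$. Since $e^{-iu^2/f}$ is even,
$$\int_\Gamma\gamma U'e^{-iU^2/f}dk=\gamma\int_{U(fw)}^{U(P)}e^{-iu^2/f}du=\gamma e^{-i\pi/4}\sqrt{\pi f}+O(f).\tag{10}$$
Insert (9) and (10) into (8) and divide by $\sqrt{2\pi f}$. ∎

## 4. Proof of Theorem 2

Let $w\in K$ and $y:=-\operatorname{Im}z\ge f$. We first show that $a(\bar z)$, $b(\bar z)$ and $J(z)$ are $O(1)$.

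The compact set $Z=\{w^2:w\in K\}$ does not meet $(-\infty,0]$. So there is a compact interval $I\subset(0,\infty)$ such that $Z$ has positive distance from $\mathbb R\setminus I$. Apply Lemma 4 to the compact set $\sqrt I$, on which $|E|=1$. For $\lambda\in I$ it gives
$$|a(\lambda)|^2+|b(\lambda)|^2=\rho_0(\lambda)+O(\epsilon_f),\qquad \rho_0(\lambda):=\frac{|g_+(\sqrt\lambda)|^2+|g_-(\sqrt\lambda)|^2}{2\sqrt\lambda}.\tag{11}$$
The function $\rho_0$ is real-analytic on $(0,\infty)$ and independent of $f$.

**The values at $\bar z$.** By (H2), the Cauchy–Schwarz inequality and (11),
$$|a(\bar z)|\le\frac1\pi\int_{\mathbb R}\frac{y\,|a(\lambda)|}{|\lambda-z|^2}\,d\lambda\le\sup_I|a|+\|\varphi\|_2\Big(\int_{\mathbb R\setminus I}\frac{d\lambda}{|\lambda-z|^2}\Big)^{1/2}=O(1).$$
The same holds for $b(\bar z)$.

**The integral $J$.** The contribution of $\mathbb R\setminus I$ is $O(1)$, because the density has total mass $\|\varphi\|_2^2$. On $I$, the error term in (11) contributes at most
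$$C\epsilon_f\int_I\frac{d\lambda}{|\lambda-z|}\le C'\epsilon_f\log(1/f)=O(1),$$
since $y\ge f$. Finally, in $\int_I\rho_0(\lambda)(\lambda-z)^{-1}d\lambda$, replace $I$ by a fixed nearby arc in the upper half-plane with the same endpoints. This arc has positive distance from $Z$, so this integral is also $O(1)$.

**Conclusion.** By Lemma 4, $a(z)$ and $b(z)$ are $O(|E|)$, and
$$2\pi i\,a(z)b(z)=E^2\Big(\frac\pi w\,g_+(w)g_-(w)+O(\epsilon_f)\Big).$$
By the bounds just proved, all other terms in (6) are $O(|E|)$. Dividing by $E^2$ gives (2). ∎

## 5. Proof of Theorem 1

**Hypothesis (A) holds.** This is immediate in case (T).

For any $\psi\in\mathcal D_{\theta_0}$, put $G_\pm(t)=e^{t/2}\hat\psi(\pm e^t)$. This standard substitution, also used in [HR, Appendix B], turns dilations into translations. Thus $s\mapsto e^{-is\xi}\hat G_\pm(\xi)$ has an $L^2$-valued holomorphic extension to $|\operatorname{Im}s|<\theta_0$. On each bounded $\xi$-interval the extension must be given by the same formula. Hence $e^{\beta|\xi|}\hat G_\pm\in L^2$ for every $\beta<\theta_0$.

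By Fourier inversion, $G_\pm$ is holomorphic in $|\operatorname{Im}t|<\theta_0$ and bounded in every smaller strip. So $\hat\psi$ is holomorphic in the sectors $|\arg(\pm k)|<\theta_0$, and is $O(|k|^{-1/2})$ in all smaller sectors. In case (D), the assumed bound on $\hat\varphi$ now gives (A). The bounds on its derivatives are not needed.

In both cases $g_+(w)g_-(w)=\hat\varphi(w)\overline{\hat\varphi(-\bar w)}$.

**The resonances are the zeros of $F_f(z)=1-z-r_f(z)$ in the lower half-plane.** For $\operatorname{Im}z>0$ and $\Psi=(\psi,\eta)$, solving the $2\times2$ system gives
$$(\Psi,(H_\varphi(f)-z)^{-1}\Psi)=(\psi,R_f\psi)+\frac{\big(\bar\eta-(\psi,R_f\varphi)\big)\big(\eta-(\varphi,R_f\psi)\big)}{F_f(z)}.$$
For $\psi$ in either class, Lemma 3 applies to $\hat\psi(k)$ and $\overline{\hat\psi(-k)}$, $k>0$. As in (4), $W\psi$ therefore extends to an entire function.

Each matrix element of $R_f$ above is thus the Cauchy integral of an integrable entire density, and so continues to an entire function. Poles can therefore occur only at zeros of $F_f$. The choice $\Psi=(0,1)$ shows that every zero gives a pole.

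**The bound.** Let $K$ be the closure of $\{\sqrt z:z\in M\}$. It is a compact subset of $\Omega\cap\{\operatorname{Im}w\le0\}$. Let $z=w^2\in M$ be a resonance. We may assume $|\operatorname{Im}z|\ge f$, by taking $c_0\ge1$. Since $r_f(z)=1-z=O(1)$ and $|E|\ge1$, Theorem 2 gives
$$\delta\le|g_+(w)g_-(w)|\le C\big(\epsilon_f+|E|^{-1}\big).$$
Choose $f_0\le1/2$ so that $C\epsilon_f\le\delta/2$ for $f\le f_0$. Then $|E|\le2C/\delta$, and (1) yields
$$|\operatorname{Im}z|\le c^{-1}\log(2C/\delta)\,f.$$
The last assertion of the theorem follows because resonances of $H_\varphi(0)$ are nonreal by definition. ∎

## 6. Two consequences

**The second model of Herbst and Rama.** In [HR, Theorem 1.13] the operator is $p^2+fx+(\varphi,\cdot)\varphi$, and resonances are defined as zeros of $1+r_f$. There $\varphi\in L^2$ is a constant multiple of $(p^2-1+i\varepsilon)\psi_0$, where $\psi_0$ satisfies (T) or (D). So (A) holds with $n=2$. The last step of Section 5 used only that $r_f(z)=O(1)$ at a resonance, so it proves that theorem too.

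**The nonvanishing hypothesis cannot be dropped.** By (1) and (2),
$$E^{-2}F_f(w^2)\longrightarrow-\frac\pi w\,g_+(w)g_-(w)\qquad(f\downarrow0),$$
locally uniformly in $\Omega\cap\{\operatorname{Im}w<0\}$. Suppose $g_+g_-\not\equiv0$, and let $w_0$ lie in this domain. By Hurwitz's theorem, $w_0^2$ is a limit of resonances as $f\downarrow0$ if and only if $g_+(w_0)g_-(w_0)=0$.

For example, $\hat\varphi(k)=(k-w_0)e^{-k^2}$ satisfies (T) and produces resonances converging to the nonreal point $w_0^2$. So the $O(f)$ bound can fail without the nonvanishing hypothesis, contrary to the expectation in [HR, Remark 1.9(3)]. For real compactly supported rank one perturbations, the "only if" direction appears in [JY]. For potentials, [FH] show that zeros of a reflection coefficient play the same role.
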